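\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\pmax}{p_{\max}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}

\title{The Rounding Theorem of Lenstra, Shmoys and Tardos Is Optimal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the additive approximability of makespan minimization. The rounding theorem of Lenstra, Shmoys and Tardos finds a schedule on unrelated machines of makespan less than $\OPT+\pmax$, where $\pmax$ is the largest finite processing time. For special cases there are algorithms that lose only a fraction of $\pmax$ when $\OPT$ is close to $\pmax$. It is natural to hope that the additive term can be reduced for every value of $\OPT$, at least in these special cases.

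We show that it cannot, unless $\mathrm P=\mathrm{NP}$. For every integer $q\ge2$ it is NP-hard to distinguish makespan $q^2$ from makespan at least $q^2+q-1$, even if all jobs have size $q-1$ or $q$ and every job can run on only two machines. This matches the rounding theorem to the last unit. With a similar construction we prove that $2$ is the optimal approximation ratio when the number of jobs on each machine is bounded.
\end{abstract}

\section{Introduction}

In \textsc{Scheduling on Unrelated Parallel Machines} we are given machines $M$, jobs $J$ and processing times $p_{ij}\in(0,\infty]$. A schedule is a map $\sigma:J\to M$, and we wish to minimize its \emph{makespan}
\[
\max_{i\in M}\ \sum_{j\in\sigma^{-1}(i)}p_{ij}.
\]
Lenstra, Shmoys and Tardos~\cite{LST90} gave a $2$-approximation and proved that ratios below $3/2$ are NP-hard. Whether their algorithm can be improved is a central question in approximation algorithms~\cite{WS11}.

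The theorem behind the factor $2$ is additive. It rounds a fractional assignment so that the load of each machine grows by less than $\pmax$, and so it yields makespan less than $\OPT+\pmax$. The same error term appears for generalized assignment~\cite{ST93}, max-min allocation~\cite{BD05} and single-source unsplittable flow~\cite{DGG99}. Shchepin and Vakhania~\cite{SV05} reduced it to $(1-1/|M|)\,\pmax$. On identical machines it can be reduced to $\epsilon\,\pmax$ for every fixed $\epsilon>0$~\cite{BRVW21}.

Most of the progress since then concerns two special cases. In \textsc{restricted assignment}, job $j$ has a size $p_j$ and a set $\Gamma(j)$ of machines that may run it. In \textsc{graph balancing} we also have $|\Gamma(j)|\le2$, so the jobs are the edges of a graph that we must orient. For \textsc{restricted assignment}, Svensson~\cite{Sve12} showed that the Configuration LP has integrality gap below $2$, and Jansen and Rohwedder~\cite{JR20} gave an $(11/6+\epsilon)$-approximation in quasi-polynomial time. For two job sizes, Chakrabarty, Khanna and Li~\cite{CKL15} broke the factor $2$ in polynomial time. Annamalai~\cite{Ann19} obtained $17/9+\epsilon$ by local search, and Bamas et al.~\cite{BLM24} obtained $7/4+\epsilon$. \textsc{Graph balancing} has a $7/4$-approximation~\cite{EKS14}, and a $3/2$-approximation for two job sizes~\cite{HO16,PS16}.

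These guarantees improve on $\OPT+\pmax$ only when $\OPT<2\pmax$. For instance, the algorithm of~\cite{Ann19}, which is our starting point, loses an additive term smaller than $\pmax$ when the value of the Configuration LP is below $2\pmax$. Otherwise it calls the algorithm of~\cite{LST90}. This leaves the question of whether the rounding theorem itself can be improved: is there a constant $\epsilon>0$ such that $\OPT+(1-\epsilon)\pmax$ can always be achieved, at least in these special cases? The best lower bound that we know in the literature is $\pmax/2$. It comes from the $3/2$-hardness proofs for sizes $1$ and $2$~\cite{LST90,EKS14,AJM11}.

\paragraph{Our Results.}
The answer is no, already in the intersection of all the special cases above.

\begin{theorem}\label{thm:main}
Fix integers $0<p<q$ and let $T=q\lceil q/(q-p)\rceil$. For \textsc{graph balancing} on simple graphs with job sizes $p$ and $q$, it is NP-hard to distinguish $\OPT=T$ from $\OPT\ge T+p$.
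\end{theorem}

For integer processing times the rounding theorem gives makespan at most $\OPT+\pmax-1$. Taking $p=q-1$ therefore determines the additive approximability exactly. For every integer $q\ge2$, on instances with integer processing times at most $q$, the error $q-1$ is achievable in polynomial time and the error $q-2$ is not, unless $\mathrm P=\mathrm{NP}$. This threshold is the same for unrelated machines, \textsc{restricted assignment} and \textsc{graph balancing}. In contrast, instances with a single job size are solved exactly by a maximum flow computation.

We may also let $q$ grow, or state the result as a ratio. Recall that the rounding theorem gives the ratio $1+1/\tau$ on instances with $\OPT\ge\tau\pmax$.

\begin{corollary}\label{cor:main}
Suppose that $\mathrm P\neq\mathrm{NP}$. The following hold for \textsc{graph balancing} with two job sizes.
\begin{enumerate}[label=(\alph*)]
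\item There is a constant $C$ such that no polynomial time algorithm achieves makespan at most $\OPT+(1-C/\ln n)\,\pmax$ on all instances with $n\ge 2$ jobs and $\ln n>C$.
\item For every integer $\tau\ge2$, no polynomial time algorithm achieves a ratio below $1+1/\tau-1/\tau^2$ on all instances with $\OPT\ge\tau\pmax$.
\end{enumerate}
\end{corollary}

The Configuration LP has the same additive gap unconditionally (Proposition~\ref{prop:gap}). The error terms of~\cite{BD05} and~\cite{DGG99} are optimal as well (Corollary~\ref{cor:others}).

Our second theorem concerns the factor $2$. Suppose that the input includes an integer $K$, and that no machine may receive more than $K$ jobs. A $2$-approximation is known for this problem on unrelated machines~\cite{SS18}, because the rounding of Shmoys and Tardos~\cite{ST93} respects such bounds. We show that $2$ is the right answer, even for \textsc{graph balancing}.

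\begin{theorem}\label{thm:card}
For every fixed $\epsilon>0$, unless $\mathrm P=\mathrm{NP}$, there is no polynomial time $(2-\epsilon)$-approximation for makespan minimization with at most $K$ jobs per machine. This holds even for \textsc{graph balancing} with three job sizes.
\end{theorem}

We stress one limit of these results. Without a bound on the number of jobs, our hard instances have $\OPT\ge2\pmax$. So we do not narrow the range $[3/2,2]$ for the worst case ratio of the unconstrained problem.

\paragraph{Our Techniques.}
The known $3/2$-hardness proofs use a machine on which one big job pushes out two small ones. This works only while the permitted error is below $\pmax/2$. When the error is close to $\pmax$, an arriving job need only push out one other job. The natural gadgets then behave like a flow network, and flows are easy.

We do not try to make one job push out many. Instead we make many jobs \emph{share} the cost of a single push, and reduce from \textsc{Set Cover}. Each set becomes a sequence of machines joined by $L$ parallel lanes. Shifting a lane replaces a job of size $q$ by a job of size $p$ on every machine of the sequence, and expels one job at the far end. If all $L$ lanes are shifted, then \emph{every} machine of the sequence has room for an additional job, while only $L$ jobs have been expelled. This is how a cover is turned into a schedule.

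Now suppose the permitted error is less than $p$. Then a full machine cannot accept any job without giving one up. So if a job is placed anywhere on the sequence, a chain of displacements follows and reaches the far end. An approximate schedule thus pays at least $1$ for each set that it uses, where the exact schedule pays $L$. Since \textsc{Set Cover} is hard to approximate within every constant, we can afford to lose the factor $L$.

For Theorem~\ref{thm:card}, the bound on the number of jobs keeps the chain going. This allows the jobs in the lanes to be tiny, which brings $\OPT$ down to about $\pmax$.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation and states the known results that we use. Section~\ref{sec:two} proves Theorem~\ref{thm:main} and its consequences, and Section~\ref{sec:card} proves Theorem~\ref{thm:card}. Appendix~\ref{sec:app} recalls the proof of the matching upper bounds.

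\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and Conventions}

We write $[n]=\{1,\dots,n\}$. Job $j$ is \emph{eligible} on the machines in $\Gamma(j)$, and the \emph{load} of a machine is the total size of its jobs. A job with one eligible machine is a \emph{loop}, and a job with two is an \emph{edge} between them. An instance is a \emph{simple graph} if all its jobs are edges and no two of them join the same pair of machines.

\subsection{The Rounding Theorem and the Configuration LP}

The upper bounds that we match are the following.

\begin{theorem}[\cite{LST90,ST93,SS18}]\label{thm:lst}
On unrelated machines, the following can be computed in polynomial time.
\begin{enumerate}[label=(\alph*)]
\item For integer processing times, a schedule of makespan at most $\OPT+\pmax-1$.
\item If at most $K$ jobs may be placed on each machine and this is feasible, such a schedule with at most twice the optimal makespan.
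\end{enumerate}
\end{theorem}

The Configuration LP~\cite{BS06} with target $T$ is denoted by $CLP(T)$. It asks for a probability distribution for each machine $i$, over sets of jobs of total size at most $T$ on $i$. For every job, the probabilities with which the machines receive it must sum to at least $1$.

\subsection{Set Cover}

An instance of \textsc{Set Cover} is a family $\cS$ of nonempty sets with union $U$. A \emph{cover} is a subfamily with union $U$, and we seek a smallest one. A \emph{fractional cover} is a vector $y\in[0,1]^{\cS}$ with $\sum_{S\ni e}y_S\ge1$ for all $e\in U$. Its size is $\sum_S y_S$.

\begin{theorem}\label{thm:sc}
\begin{enumerate}[label=(\alph*)]
\item \textup{\cite{BGLR93,LY94}} For every constant $c\ge1$ it is NP-hard, given $\cS$ and $k$, to distinguish the case that there is a cover of size at most $k$ from the case that there is no cover of size at most $ck$.
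\item \textup{\cite{RS97,DS14}} There is a constant $\gamma>0$ such that, unless $\mathrm P=\mathrm{NP}$, \textsc{Set Cover} has no polynomial time $(\gamma\ln N)$-approximation, where $N$ is the input length.
\end{enumerate}
\end{theorem}

We always assume that $1\le k\le|\cS|$. For each $S\in\cS$ we fix an order of its elements and write $S[t]$ for the $t$-th one.

\section{The Case of Two Job Sizes}\label{sec:two}

Throughout this section $0<p<q$ are integers. Jobs of size $q$ are \emph{big} and jobs of size $p$ are \emph{small}. Let
\[
L=\left\lceil\frac{q}{q-p}\right\rceil,\qquad T=Lq .
\]
Then $L\ge2$, and
\begin{equation}\label{eq:room}
Lp+q\le Lq .
\end{equation}

It is convenient to begin with machines of different capacities and with jobs that have many eligible machines. Both are removed in Section~\ref{sec:graph}.

\begin{definition}
A \emph{capacitated instance} is an instance of \textsc{restricted assignment} with big and small jobs, in which each machine has a \emph{capacity} in $\{q,2q,\dots,Lq\}$. The \emph{excess} of a machine is its load minus its capacity. A schedule is \emph{exact} if every excess is at most $0$, and \emph{tolerable} if every excess is less than $p$.

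A \emph{fractional exact schedule} gives each machine a probability distribution over sets of eligible jobs that fit within its capacity, such that for each job the probabilities sum to exactly $1$.
\end{definition}

\subsection{The Reduction from Set Cover}

Given $\cS$ and $k$, we define a capacitated instance $\cI(\cS,k)$. Its machines are:
\begin{itemize}
\item a \emph{gate} $g(S,t)$ of capacity $Lq$, for $S\in\cS$ and $t\in[|S|]$;
\item a \emph{converter} $c(S,t,\ell)$ of capacity $q$, for $S\in\cS$, $t\in[|S|-1]$ and $\ell\in[L]$;
\item $kL$ \emph{sinks} of capacity $q$.
\end{itemize}
Its jobs are:
\begin{itemize}
\item a big job $x(e)$ for each $e\in U$, eligible on all gates $g(S,t)$ with $S[t]=e$;
\item a big job $a(S,t,\ell)$ for $S\in\cS$, $t\in[|S|]$ and $\ell\in[L]$. It is eligible on $g(S,t)$. It is also eligible on $c(S,t,\ell)$ if $t<|S|$, and on all the sinks if $t=|S|$;
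\item a small job $b(S,t,\ell)$ for $S\in\cS$, $t\in[|S|-1]$ and $\ell\in[L]$, eligible on $c(S,t,\ell)$ and $g(S,t+1)$.
\end{itemize}
For fixed $S$ and $\ell$ these jobs form a path, the $\ell$-th \emph{lane} of $S$:
\[
g(S,1)\ \overset{a}{\text{------}}\ c(S,1,\ell)\ \overset{b}{\text{------}}\ g(S,2)\ \overset{a}{\text{------}}\ \cdots\ \overset{b}{\text{------}}\ g(S,|S|)\ \overset{a}{\text{------}}\ \text{sinks}.
\]
The lane is \emph{at rest} if each of its jobs is on the machine to its left. It is \emph{shifted} if each of its jobs is on a machine to its right.

\begin{lemma}\label{lem:complete}
If $\cS$ has a cover of size at most $k$, then $\cI(\cS,k)$ has an exact schedule.
\end{lemma}

\begin{proof}
Let $\cC$ be such a cover. Shift all lanes of the sets in $\cC$ and leave the other lanes at rest. At most $kL$ lanes are shifted, so we can place their last jobs on distinct sinks. For each $e\in U$, choose $S\in\cC$ and $t$ with $S[t]=e$, and place $x(e)$ on $g(S,t)$.

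Every converter and every sink holds at most one job. A gate of a set outside $\cC$ holds exactly $L$ big jobs. A gate of a set in $\cC$ holds at most $L$ small jobs and at most one big job, and these fit by~\eqref{eq:room}.
\end{proof}

\begin{lemma}\label{lem:sound}
From a tolerable schedule of $\cI(\cS,k)$ we can compute a cover of size at most $kL$.
\end{lemma}

\begin{proof}
Say that a gate is \emph{entered} if it holds an $x$-job or a $b$-job. Let $\cC$ be the family of sets that have an entered gate. Each $x(e)$ lies on a gate of a set containing $e$, so $\cC$ is a cover.

Suppose that $g(S,t)$ is entered. If it also held all $L$ of the jobs $a(S,t,\cdot)$, its excess would be at least $p$. So some job $a(S,t,\ell)$ is not on $g(S,t)$.

If $t<|S|$, this job is on $c(S,t,\ell)$. That converter cannot also hold $b(S,t,\ell)$, since its excess would then be $p$. Hence $b(S,t,\ell)$ is on $g(S,t+1)$, and $g(S,t+1)$ is entered. If $t=|S|$, the job $a(S,t,\ell)$ is on a sink.

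By induction on $t$, for every $S\in\cC$ some job $a(S,|S|,\ell)$ is on a sink. A sink with two big jobs has excess $q>p$, so each sink holds at most one job. Therefore $|\cC|\le kL$.
\end{proof}

\subsection{Passing to Simple Graphs}\label{sec:graph}

We first describe a gadget that simulates a job with many eligible machines. It is used again in Section~\ref{sec:card}.

\begin{definition}\label{def:relay}
A \emph{relay path} to distinct machines $i_1,\dots,i_d$ consists of new machines $r_1,\dots,r_d$, called \emph{relays}, and $2d-1$ new edges. These are an \emph{exit} between $r_s$ and $i_s$ for each $s\in[d]$, and a \emph{link} between $r_s$ and $r_{s+1}$ for each $s\in[d-1]$. The \emph{quota} of a relay is its number of incident edges minus one.
\end{definition}

\begin{lemma}\label{lem:relay}
The quotas of a relay path sum to $2d-2$. Moreover:
\begin{enumerate}[label=(\alph*)]
\item If no relay holds more edges than its quota, then some exit is placed on its machine $i_s$.
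\item For every $s\in[d]$ the edges can be placed so that all quotas are respected and the $s$-th exit is the only edge not on a relay.
\end{enumerate}
\end{lemma}

\begin{proof}
The degrees of the relays sum to $d+2(d-1)$, so the quotas sum to $2d-2$. There are $2d-1$ edges, so one of them is not on a relay. It must be an exit, which proves (a).

For (b), place the $s$-th exit on $i_s$ and every other exit on its relay. Place each link on its endpoint nearer to $r_s$. Then $r_s$ holds all its incident edges except its exit. Every other relay holds all its incident edges except the link leading towards $r_s$.
\end{proof}

\begin{lemma}\label{lem:graph}
In time polynomial in $L$ and the size of $\cS$, we can construct a simple graph $G(\cS,k)$ with job sizes $p$ and $q$ and with $\OPT\ge T$, such that:
\begin{enumerate}[label=(\alph*)]
\item if $\cI(\cS,k)$ has an exact schedule, then $\OPT=T$;
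\item if $\cI(\cS,k)$ has a fractional exact schedule, then $CLP(T)$ is feasible for $G(\cS,k)$;
\item a schedule of $G(\cS,k)$ of makespan less than $T+p$ yields, in polynomial time, a tolerable schedule of $\cI(\cS,k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We transform $\cI(\cS,k)$ in three steps. Each step preserves the existence of an exact schedule and of a fractional exact schedule. After each step, a tolerable schedule of the new instance gives a tolerable schedule of the old one.

\emph{Step 1: at most two machines per job.} Every job $j$ with $|\Gamma(j)|\ge3$ is big. Replace it by a relay path to the machines of $\Gamma(j)$, all of whose edges are big. Give each relay a capacity of $q$ times its quota. This is $q$ or $2q$, and so at most $Lq$.

An exact schedule that places $j$ on $i_s$ extends by Lemma~\ref{lem:relay}(b). Suppose a fractional exact schedule places $j$ on $i_s$ with probability $\pi_s$. We substitute the $s$-th exit for $j$ on $i_s$, and on the relays we use the placement of Lemma~\ref{lem:relay}(b) for $s$ with probability $\pi_s$. Every new edge then has total probability $1$.

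Conversely, in a tolerable schedule each relay respects its quota, because one more big job would give it excess $q$. By Lemma~\ref{lem:relay}(a), some exit is on its machine $i_s$. We place $j$ on that machine and delete the relay path. No load increases.

\emph{Step 2: equal capacities.} To each machine of capacity $hq$ add $L-h$ big loops, and raise its capacity to $T$. This changes no excess.

\emph{Step 3: no loops.} All loops are big. Call a complete graph of big edges on $2L+1$ new machines of capacity $T$ a \emph{block}. Replace each loop at a machine $i$ by a big edge between $i$ and one machine of a new block. Add one further block that is not attached to anything.

A block has $L(2L+1)$ edges, and it can be scheduled with exactly $L$ edges on each machine: number the machines modulo $2L+1$, and give machine $u$ its edges to $u+1,\dots,u+L$. So exact and fractional exact schedules extend, with the attaching edge on $i$. In a tolerable schedule each machine of a block holds at most $L$ jobs. The edges of the block then fill all these places, and the attaching edge must be on $i$.

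Let $G(\cS,k)$ be the result. All capacities equal $T$, which gives (a), (b) and (c). The unattached block has average load $T$, so $\OPT\ge T$.

It remains to check that the graph is simple. The jobs of $\cI(\cS,k)$ with exactly two eligible machines either join a gate to a converter or join the two gates of one element, and no such pair occurs twice. The edges added in Steps 1 and 3 each have a new endpoint, and they are not parallel to each other.
\end{proof}

\subsection{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $p$ and $q$ are fixed, $L$ is a constant. Take an instance $(\cS,k)$ from Theorem~\ref{thm:sc}(a) with $c=L$, and construct $G(\cS,k)$.

If $\cS$ has a cover of size at most $k$, then $\OPT=T$ by Lemmas~\ref{lem:complete} and~\ref{lem:graph}(a). If $\cS$ has no cover of size at most $kL$, then $\OPT\ge T+p$ by Lemmas~\ref{lem:graph}(c) and~\ref{lem:sound}.
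\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
For (b), apply Theorem~\ref{thm:main} with $q=\tau$ and $p=\tau-1$. Then $T=\tau^2$, every constructed instance has $\OPT\ge T=\tau\pmax$, and $(T+p)/T=1+1/\tau-1/\tau^2$.

For (a), let $\cS$ have input length $N$, which we may assume to be large. Put $q=\lfloor\gamma\ln N\rfloor\ge2$ and $p=q-1$, so that $L=q$. There is an absolute constant $d$ such that $G(\cS,k)$ has $n\le N^d$ jobs for every $k$. Hence
\[
\ln n\le d\ln N\le \frac{d(q+1)}{\gamma}\le\frac{2dq}{\gamma}.
\]
Let $C=3d/\gamma$. The instance has more than $L^2$ jobs, so $\ln n>C$ for large $N$. Moreover
\[
\Bigl(1-\frac{C}{\ln n}\Bigr)q\le q-\frac32<p .
\]
Suppose that an algorithm as in (a) exists, and run it on $G(\cS,k)$ for every $k\in[|\cS|]$. When $k$ is the size of a smallest cover we have $\OPT=T$, so the algorithm returns a schedule of makespan less than $T+p$. Lemmas~\ref{lem:graph}(c) and~\ref{lem:sound} turn it into a cover of size at most $kL\le k\gamma\ln N$. This contradicts Theorem~\ref{thm:sc}(b).
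\end{proof}

\subsection{The Additive Gap of the Configuration LP}

The better-than-$2$ bounds of~\cite{Sve12,JR20,Ann19} are proved against the Configuration LP. In additive terms, and for general $\OPT$, this relaxation is no stronger than the basic one.

\begin{proposition}\label{prop:gap}
For all integers $0<p<q$ there is a simple graph with job sizes $p$ and $q$ for which $CLP(T)$ is feasible and $\OPT\ge T+p$.
\end{proposition}

\begin{proof}
We first show that a fractional cover $y$ of size at most $k$ gives a fractional exact schedule of $\cI(\cS,k)$. Choose numbers $0\le z_{S,e}\le y_S$ with $\sum_{S\ni e}z_{S,e}=1$ for each $e$. The distributions are as follows.
\begin{itemize}
\item With probability $1-y_S$, the gate $g(S,t)$ holds the jobs $a(S,t,\cdot)$. Otherwise it holds the jobs $b(S,t-1,\cdot)$, of which there are none if $t=1$. On a part of the latter event of probability $z_{S,S[t]}$, it also holds $x(S[t])$.
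\item The converter $c(S,t,\ell)$ holds $a(S,t,\ell)$ with probability $y_S$, and $b(S,t,\ell)$ otherwise.
\item Each sink holds the single job $a(S,|S|,\ell)$ with probability $y_S/(kL)$, for each $S$ and $\ell$. These probabilities sum to at most $1$, and otherwise the sink is empty.
\end{itemize}
All these sets fit, by~\eqref{eq:room}, and every job has total probability $1$.

Now we use a standard gap instance for \textsc{Set Cover}. Let $U$ be the family of $2L$-element subsets of $[4L]$, and let $\cS$ consist of the sets $\{e\in U: u\in e\}$ for $u\in[4L]$. Weight $1/(2L)$ on every set is a fractional cover of size $2$. No $2L$ sets form a cover, because some $e\in U$ avoids their $2L$ indices. With $k=2$, the claim follows from Lemma~\ref{lem:graph}(b),(c) and Lemma~\ref{lem:sound}.
\end{proof}

\subsection{Max-Min Allocation and Unsplittable Flow}

In max-min allocation we maximize the minimum load. Bez\'akov\'a and Dani~\cite{BD05} achieve the optimum minus the largest value of an item. In single-source unsplittable flow, each terminal must receive its demand along a single path from the source. Dinitz, Garg and Goemans~\cite{DGG99} turn any feasible fractional flow into such a routing that exceeds each capacity by at most the largest demand. Taking $p=q-1$ below shows that neither error term can be reduced by a constant factor.

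\begin{corollary}\label{cor:others}
Fix integers $0<p<q$. The following are NP-hard.
\begin{enumerate}[label=(\alph*)]
\item Given a max-min allocation instance with item sizes $p$ and $q$ and at most two eligible players per item, and a number $T'$, to distinguish optimum $T'$ from optimum at most $T'-p$.
\item Given a single-source unsplittable flow instance with demands $p$ and $q$, to distinguish the case that some routing respects all capacities from the case that every routing exceeds some capacity by at least $p$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $G$ be an instance from Theorem~\ref{thm:main}.

For (a), let $A$ and $B$ be the largest numbers of small and of big edges at a machine. Add loops so that each machine is eligible for exactly $A$ small and $B$ big jobs, and let $W=Ap+Bq$. Given a schedule of $G$, move every edge to its other endpoint and add the loops. A machine of load $\lambda$ now has load $W-\lambda$. This is a bijection between schedules, so the max-min optimum is $W-\OPT$. Take $T'=W-T$.

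For (b), join a source to every machine, and join every machine $i$ to a terminal of demand $p_j$ for each job $j$ with $i\in\Gamma(j)$. Give all arcs capacity $T$. Routings correspond to schedules, and the flow on the arc into a machine is its load.
\end{proof}

\section{Bounding the Number of Jobs per Machine}\label{sec:card}

We now prove Theorem~\ref{thm:card}. We first allow each machine its own \emph{bound} on the number of jobs. A schedule is \emph{feasible} if it respects all bounds. The number of \emph{vacancies} of a machine is its bound minus the number of jobs that it holds.

Fix $\epsilon\in(0,1)$, and in this section let $L=\lceil6/\epsilon\rceil$. There are three job sizes: \emph{big} jobs have size $1$, \emph{medium} jobs have size $1/L$, and \emph{light} jobs have a size $\mu>0$ that is chosen below.

\subsection{The Reduction}

Given $\cS$ and $k$, we create the following machines:
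\begin{itemize}
\item a gate $g(S,t)$ with bound $L+1$, for $S\in\cS$ and $t\in[|S|]$;
\item a converter $c(S,t,\ell)$ with bound $1$, for $S\in\cS$, $t\in[|S|]$ and $\ell\in[L]$;
\item a machine $h(e)$ with bound $1$, for $e\in U$;
\item one sink with bound $kL$.
\end{itemize}
For $S\in\cS$, $t\in[|S|]$ and $\ell\in[L]$ we create the following edges:
\begin{itemize}
\item a medium edge $a(S,t,\ell)$ between $g(S,t)$ and $c(S,t,\ell)$;
\item a light edge $b(S,t,\ell)$ between $c(S,t,\ell)$ and $g(S,t+1)$, where $g(S,|S|+1)$ stands for the sink;
\item a single light edge $f(S,t)$ between $g(S,t)$ and $h(S[t])$.
\end{itemize}
For each $e\in U$ we add a relay path (Definition~\ref{def:relay}) to the gates $g(S,t)$ with $S[t]=e$. Its exits are big, its links are light, and the bound of each relay is its quota. We write $x(S,t)$ for the exit incident to $g(S,t)$.

To make the bounds equal, let $K$ be the largest of them. Add $K-K_i$ light loops to each machine of bound $K_i$, and raise its bound to $K$. This changes neither the feasible schedules nor the vacancies, so we ignore these loops when we count jobs. Finally, choose $\mu$ so that all light jobs together, loops included, have size $1/L$.

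\begin{lemma}\label{lem:vac}
Every feasible schedule has exactly $kL$ vacancies in total.
\end{lemma}

\begin{proof}
We compare the sum of the bounds with the number of jobs. For each pair $(S,t)$, the gate and its converters have bounds summing to $2L+1$, and there are $2L+1$ jobs $a(S,t,\cdot)$, $b(S,t,\cdot)$ and $f(S,t)$. For an element $e$ that lies in $d$ sets, the machine $h(e)$ and the relays have bounds summing to $1+(2d-2)$, and the relay path has $2d-1$ jobs. Only the bound $kL$ of the sink remains.
\end{proof}

\begin{lemma}\label{lem:cardyes}
If $\cS$ has a cover of size at most $k$, then there is a feasible schedule of makespan at most $1+1/L$.
\end{lemma}

\begin{proof}
Let $\cC$ be such a cover. For $S\notin\cC$, place each $a(S,t,\ell)$ on $g(S,t)$ and each $b(S,t,\ell)$ on $c(S,t,\ell)$. For $S\in\cC$, place each of these jobs on its other endpoint.

For each $e\in U$ choose one pair $(S,t)$ with $S\in\cC$ and $S[t]=e$. Place $x(S,t)$ on $g(S,t)$, place the rest of the relay path as in Lemma~\ref{lem:relay}(b), and place $f(S,t)$ on $h(e)$. All other $f$-jobs go on their gates.

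Each gate holds at most $L$ jobs of type $a$ or $b$, and exactly one of $x(S,t)$ and $f(S,t)$. Each converter and each $h(e)$ holds one job, and the sink holds at most $kL$ jobs. So the schedule is feasible.

Apart from light jobs, each machine holds either at most $L$ medium jobs or a single big job. So every load is at most $1+1/L$.
\end{proof}

\begin{lemma}\label{lem:cardno}
From a feasible schedule of makespan at most $\lambda$ we can compute a cover $\cC$ with
\[
|\cC|\cdot\bigl((2-\lambda)L-1\bigr)\le kL .
\]
\end{lemma}

\begin{proof}
Let $\cC$ be the family of sets $S$ for which some $x(S,t)$ is on $g(S,t)$. It is a cover by Lemma~\ref{lem:relay}(a).

Fix $S\in\cC$, and let $t$ be the smallest such index. The gate $g(S,t)$ holds a big job, so it holds at most $(\lambda-1)L$ medium jobs. Thus at least $(2-\lambda)L$ of the jobs $a(S,t,\cdot)$ are on their converters.

Let $\Pi_S$ consist of the gates $g(S,s)$ with $s\le t$ and the converters $c(S,s,\ell)$ with $s<t$. The bounds of these machines sum to $t(L+1)+(t-1)L$. The jobs that they hold are:
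\begin{itemize}
\item at most $tL-(2-\lambda)L$ jobs $a(S,s,\ell)$, all with $s\le t$;
\item at most $(t-1)L$ jobs $b(S,s,\ell)$, all with $s<t$;
\item at most $t$ jobs $f(S,s)$;
\item exactly one exit, by the choice of $t$.
\end{itemize}
So $\Pi_S$ has at least $(2-\lambda)L-1$ vacancies. The sets $\Pi_S$ are pairwise disjoint, and no machine has a negative number of vacancies. The claim follows from Lemma~\ref{lem:vac}.
\end{proof}

\subsection{Proof of the Second Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:card}]
It suffices to consider $\epsilon<1$. Take an instance $(\cS,k)$ from Theorem~\ref{thm:sc}(a) with $c=2/\epsilon$, and construct the instance above. Let $\lambda=(2-\epsilon)(1+1/L)$.

If $\cS$ has a cover of size at most $k$, then by Lemma~\ref{lem:cardyes} a $(2-\epsilon)$-approximation returns a feasible schedule of makespan at most $\lambda$.

Conversely, $\lambda\le2-\epsilon+2/L$ and $L\ge6/\epsilon$, so
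\[
(2-\lambda)L-1\ \ge\ \epsilon L-3\ \ge\ \epsilon L/2 .
\]
By Lemma~\ref{lem:cardno}, any feasible schedule of makespan at most $\lambda$ gives a cover of size at most $2k/\epsilon$. The approximation algorithm would therefore distinguish the two cases of Theorem~\ref{thm:sc}(a).
\end{proof}

\section{Conclusion}

We have shown that the additive guarantee of Lenstra, Shmoys and Tardos is exactly optimal, even for two job sizes on a simple graph. An algorithm that improves it by a constant factor must make a further assumption, for example that $\OPT/\pmax$ is bounded or that the job sizes are far apart. We have also shown that the factor $2$ is optimal once the number of jobs per machine is bounded. So the known better-than-$2$ algorithms for the special cases cannot be made to respect such a bound.

Our arguments leave three questions open. The first is the worst case ratio without a bound on the number of jobs. The second concerns instances with $\OPT=\tau\pmax$ for a fixed integer $\tau\ge2$, where the best additive error lies between $(1-1/\tau)\pmax$ and $\pmax$. The third is whether the term $1/\ln n$ in Corollary~\ref{cor:main}(a) is of the right order. A reduction from \textsc{Set Cover} of the kind given here cannot do better, because \textsc{Set Cover} has a logarithmic approximation.

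\appendix
\section{Appendix}\label{sec:app}

We recall the rounding of Shmoys and Tardos~\cite{ST93}, to confirm the strict inequality and the bound on the number of jobs that are claimed in Theorem~\ref{thm:lst}.

\begin{proof}[Proof of Theorem~\ref{thm:lst}]
After scaling we may assume that all finite processing times are integers. Let $T$ be the least integer for which there is $x\ge0$ with
\[
\sum_i x_{ij}=1\ \ \forall j,\qquad \sum_j p_{ij}x_{ij}\le T\ \ \forall i,\qquad x_{ij}=0\ \text{ if } p_{ij}>T .
\]
For (b), we also require $\sum_j x_{ij}\le K$ for all $i$. Then $T\le\OPT$, and we can find $T$ and $x$ by binary search.

Give machine $i$ exactly $\lceil\sum_j x_{ij}\rceil$ slots. Sort its jobs by non-increasing $p_{ij}$ and pour the amounts $x_{ij}$ into the slots in this order, filling each slot to $1$ before starting the next. This is a fractional matching between jobs and slots that covers every job. So there is an integral matching that covers every job within the same support, and we use it as the schedule. In case (b), no machine has more than $K$ slots.

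The job in the first slot of machine $i$ has size at most $\min\{\pmax,T\}$. The job in a later slot is no larger than any job poured into the preceding slot. That slot is full, so the size of the job is at most the fractional load of the preceding slot. The fractional load of the last slot is positive and is not used in this estimate. Hence every load is strictly less than $T+\min\{\pmax,T\}$. This proves (b), and (a) follows by integrality.
\end{proof}

\end{document}
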